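# The Folkman–Nešetřil–Rödl theorem for countable graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove in ZFC that for every countable graph $G$ there is a graph $H$, with no larger cliques than $G$, such that every finite edge colouring of $H$ contains a monochromatic induced copy of $G$. This was known without the restriction on cliques, and was known to be consistent with the restriction. The proof extends to binary relational structures. It uses the age changes by which Balko et al. describe big Ramsey degrees.

## 1. Introduction

Write $H\to(G)_k$ if every colouring of the edges of $H$ with $k$ colours contains an induced copy of $G$ whose edges all have the same colour. Extending a theorem of Folkman [6], Nešetřil and Rödl [13] proved that for finite $k$, every finite $K_n$-free graph $G$ has a $K_n$-free host $H$ with $H\to(G)_k$. Infinite problems of this kind go back to Erdős and Hajnal [4]. We consider the following one.

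**Problem.** Let $G$ be an infinite $K_n$-free graph and let $k$ be finite. Is there a $K_n$-free graph $H$ with $H\to(G)_k$?

Put $\mathfrak c=2^{\aleph_0}$. The best previous results that I know are these; see also the survey [15, §4].

* Erdős, Hajnal and Pósa [5] proved that every countable $G$ has a host of size $\mathfrak c$, and that a countable host need not exist. Hajnal [8] found hosts for finite $G$ and infinitely many colours. Neither theorem preserves the clique number.
* It is consistent that some bipartite graph of size $\aleph_1$ has no host at all, even for two colours (Hajnal and Komjáth [9]; see [7] for Shelah's proof).
* Komjáth and Shelah [12], building on [18], showed by forcing that a positive answer is consistent, for all graphs and any number of colours.
* In the countable universal homogeneous $K_n$-free graph, the number of edge colours can be reduced to a fixed finite number by passing to a copy [3], but not to one. For $n=3$ the number is two [16]. The exact values are characterized in [1].

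Thus only the countable case can be a theorem of ZFC. To my knowledge it was open, even for triangle-free graphs and two colours. We settle it.

**Theorem 1.** For every countable graph $G$ there is a graph $H$ of size at most $2^{\mathfrak c}$ such that $H\to(G)_k$ for all finite $k$, and such that for every $n\le\aleph_0$, if $G$ contains no $K_n$ then neither does $H$.

We prove a more general statement. Let $L$ be a finite set of *labels*, with an element $0$ and an involution $\ell\mapsto\ell^*$ fixing $0$. An *$L$-graph* is a set with a function $R$ from ordered pairs of distinct elements to $L$, satisfying $R(y,x)=R(x,y)^*$. Embeddings are injections preserving $R$. A *clique* is a subset on which $R$ never takes the value $0$.

**Theorem 2.** Let $B$ be an $L$-graph on $\omega$. There is an $L$-graph $C$ of size at most $2^{\mathfrak c}$ such that:

1. every clique of $C$, finite or infinite, embeds into $B$;
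2. for every finite $k$ and every $\gamma:[C]^2\to k$, there are an embedding $m\mapsto x_m$ of $B$ into $C$ and a map $\chi:L\to k$ with $\gamma(x_m,x_l)=\chi(R^B(m,l))$ for all $m<l$.

Theorem 1 is the case $L=\{0,1\}$, after adding isolated vertices if $G$ is finite. Theorem 2 makes the non-edges monochromatic as well. It also applies to digraphs omitting an arbitrary family of tournaments.

In Theorem 2 the Erdős–Hajnal–Pósa bound $\mathfrak c$ cannot be kept in ZFC.

**Theorem 3.** There is a $B$ for which every $C$ as in Theorem 2 has size at least $\aleph_2$. So under CH the size $\mathfrak c$ does not suffice, and under GCH the bound $2^{\mathfrak c}$ is optimal.

**Method and credits.** The key idea comes from Balko, Chodounský, Dobrinen, Hubička, Konečný, Vena and Zucker [1]. A tuple of types has an *age*, which records the structures that can still be built on its realizations. The age can shrink when the types acquire common neighbours, and it is unchanged when they are extended by non-edges. In a countable host these age changes are interleaved with the vertices of any copy, and their order gives unavoidable colourings.

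We use a taller tree of types and separate the two kinds of event. Before choosing any vertex, we give each pair of future vertices enough common neighbours that further ones cannot destroy its colour. This parallels the "controlled coding" of [1]. The neighbours are private to the pair, so they do not obstruct larger cliques. Everything else is done by extending with non-edges.

The search for a hereditarily available colour follows [5] and Raghavan–Todorčević [14]. The idea of letting a normal filter vary is taken from Inamdar [10]. Normality on trees is due to Todorčević [19], and the lifting of a normal filter to a stationary set follows Burke [2]. The proof of Theorem 2 uses only standard facts about clubs, stationary sets and elementary submodels [11].

Throughout, $\kappa=\mathfrak c^+$, and *small* means of size less than $\kappa$.

## 2. The host

Let $\Lambda=\{R^B(m,l):m<l\}$. Choose $d$ such that every label in $\Lambda$ occurs on a pair $m<l\le d$.

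Every vertex $w$ of $C$ will have a *height* $h(w)\in\omega$. A finite clique $Q$ whose elements have heights is *legal* if there is an embedding $f:Q\to B$ with $f(w)\le h(w)+d$ for all $w\in Q$.

We build $C$ in $\kappa$ stages. A vertex $x$ consists of a height $h(x)$ and a sequence of length less than $\kappa$ of pairs $(w,\ell)$, where $w$ is a vertex from an earlier stage and $\ell\in L$. We require:

* **(V1)** The pairs form a function, with repetitions allowed. We write $\operatorname{dom}x$ for its domain and $x(w)$ for its values.
* **(V2)** All elements of $N(x)=\{w\in\operatorname{dom}x:x(w)\ne0\}$ have height less than $h(x)$.
* **(V3)** For every finite clique $Q\subseteq N(x)$, the clique $Q\cup\{x\}$ is legal, where $R(w,x)=x(w)$.

At each stage we add all such objects not yet present. We put $R(w,x)=x(w)$ and $R(x,w)=x(w)^*$ for $w\in N(x)$, and give all other pairs the label $0$. By the order of construction,
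$$w\in\operatorname{dom}x\quad\Longrightarrow\quad w\ne x,\quad x\notin\operatorname{dom}w,\quad R(w,x)=x(w).\tag{1}$$

We have $|C|\le2^{\mathfrak c}$. Since $\kappa$ is regular, every object with entries from $C\times L$ and length less than $\kappa$ that satisfies (V1)–(V3) is a vertex.

The elements of a clique have distinct heights. Applying (V3) to the highest element shows that every finite clique is legal. An infinite clique is countable. Its finite subsets have embeddings into $B$ with only finitely many possible images for each element, so it embeds into $B$ by König's lemma. This proves part 1 of Theorem 2.

Let $T_j$ be the set of vertices of height $j$, ordered by end-extension $\sqsubseteq$, with strict order $\sqsubset$. It is a tree, closed under initial segments and under unions of small chains. Put $[p]=\{x\in T_j:p\sqsubseteq x\}$.

Let $u\in T_i$ and $q\in T_j$, where $i<j$. The pair $(u,q)$ *admits* $\ell$ if either $\ell=0$, or for every finite clique $Q\subseteq N(u)\cap N(q)$, the set $Q\cup\{u,q\}$ becomes a legal clique when $(u,q)$ is given the label $\ell$. The set of admitted labels is our version of the age of a pair. It has three immediate properties:

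* It depends only on $i$, $j$ and the restrictions of $u$ and $q$ to $N(u)\cap N(q)$.
* It can only grow when $u$ and $q$ are replaced by initial segments.
* It includes $\Lambda$ if $N(u)\cap N(q)=\emptyset$, by the choice of $d$.

**Lemma 4.** Let $x\in T_i$ and $q\in T_j$, where $i<j$. If $\operatorname{dom}q\subseteq\operatorname{dom}x$ and $(x,q)$ admits $\ell$, then $q^\frown(x,\ell)\in T_j$.

*Proof.* By (1), $x\notin\operatorname{dom}q$. So only (V3) needs checking, and only for $\ell\neq0$ and cliques $Q\cup\{x\}$ with $Q\subseteq N(q)$. Since $Q\subseteq\operatorname{dom}x$, (1) gives $Q\subseteq N(x)$. Now use that $(x,q)$ admits $\ell$. ∎

## 3. Reservoirs

An *extension map* is a function $\sigma:T_j\to T_j$ with $s\sqsubset\sigma(s)$ for all $s$. Let $D_\sigma$ be the set of $x\in T_j$ whose length has cofinality $\omega_1$ and which satisfy $\sigma(s)\sqsubset x$ for cofinally many $s\sqsubset x$.

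A filter $F$ on $T_j$ is *normal* if, whenever $A_s\in F$ for all $s\in T_j$,
$$\{x:x\in A_s\text{ for all }s\sqsubset x\}\in F.$$
It is *good* if it is proper, $\kappa$-complete and normal, and contains every $D_\sigma$. A set is *positive* if it meets every member of $F$, and *null* otherwise. If $F$ is good and $Y$ is positive, then the filter $F+Y$ generated by $F$ and $Y$ is good.

A *reservoir* of height $j$ is a pair $a=(p,F)$, where $F$ is a good filter on $T_j$, $[p]\in F$, and $[q]$ is positive for every $q\sqsupseteq p$. We call $p$ the *stem*. The notations $N(a)$ and $\operatorname{dom}a$, and the word "admits", refer to the stem. "For $a$-almost all $x$" refers to $F$. We write $(p',F')\le(p,F)$, and speak of a *refinement*, if $p'\sqsupseteq p$ and $F'\supseteq F$.

A vertex $x$ *covers* a set $W$ if $W\subseteq\operatorname{dom}s$ for some $s\sqsubset x$.

**Lemma 5.**

(a) For every $j$ there is a reservoir of height $j$ with empty stem.

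(b) If $F$ is good, $[p]\in F$ and $Y$ is positive, then there is a reservoir $(p',F')$ with $p'\sqsupseteq p$ and $F'\supseteq F+Y$.

(c) If $F$ is good and $W\subseteq C$ is small, then almost every $x$ covers $W$. In particular, almost every $x$ lies outside $W$.

*Proof.* (a) Let $F$ consist of the sets that include some $D_\sigma$. Given a small family of extension maps $\sigma_\xi$, let $\sigma(s)$ be the result of applying them to $s$ one after another, taking unions at limits. Then $D_\sigma\subseteq D_{\sigma_\xi}$ for all $\xi$. So $F$ is a $\kappa$-complete filter.

Given extension maps $\sigma_t$ for $t\in T_j$, let $\sigma(s)$ be the result of applying in this way all $\sigma_t$ with $t\sqsubseteq s$. If $x\in D_\sigma$ and $t\sqsubset x$, then $x\in D_{\sigma_t}$. So $F$ is normal.

Finally, iterating $\sigma$ for $\omega_1$ steps from $q$ gives an element of $D_\sigma\cap[q]$. So $F$ is proper and every $[q]$ is positive.

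(b) Work with $F+Y$. By normality, almost no $x$ has a proper initial segment $t$ with $[t]$ null. Hence there is no extension map $\sigma$ with every $[\sigma(s)]$ null, since $D_\sigma$ would be null. So some $s$ has $[q]$ positive for all $q\sqsupseteq s$. This $s$ is comparable with $p$. Let $p'$ be the longer of the two, and let $F'=F+Y+[p']$.

(c) By appending pairs with label $0$, choose an extension map with $W\subseteq\operatorname{dom}\sigma(s)$ for all $s$. Every $x\in D_\sigma$ covers $W$. The last assertion follows from (1). ∎

To *pad* a reservoir $a=(p,F)$ by a small set $W$, append to $p$ the pairs $(w,0)$ for $w\in W\setminus\operatorname{dom}p$, obtaining $p'$, and pass to $(p',F+[p'])$. This is a refinement of $a$ with the same set $N(a)$. If $z$ is any refinement of the padded reservoir, or any vertex extending its stem, then
$$N(z)\cap W=N(a)\cap W.\tag{2}$$

## 4. Stabilizing the colour of a pair

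From now on fix $\gamma:[C]^2\to k$, with $k$ finite.

Let $x\in T_i$, let $b=(q,F)$ be a reservoir of height $j>i$, and let $\ell\in\Lambda$. Define $K_\ell(x,b)$ to be the set of colours $\chi$ for which there is a *witness* $s\sqsubset x$ with the following property: for every small $W\subseteq C$ disjoint from $\operatorname{dom}s\cup\{x\}$, the set
$$Y(x,\ell,\chi,W)=\{y\in T_j:\ R(x,y)=\ell,\ \gamma(x,y)=\chi,\ N(y)\cap W=\emptyset\}$$
is $F$-positive. Any longer proper initial segment of $x$ is then also a witness. Clearly $b'\le b$ implies $K_\ell(x,b')\subseteq K_\ell(x,b)$.

**Lemma 6.** If $x$ covers $\operatorname{dom}b$ and $(x,b)$ admits $\ell$, then $K_\ell(x,b)\neq\emptyset$.

*Proof.* Take $s\sqsubset x$ with $\operatorname{dom}q\subseteq\operatorname{dom}s$. Suppose that for each $\chi$ there is a small $W_\chi$, disjoint from $\operatorname{dom}s\cup\{x\}$, with $Y(x,\ell,\chi,W_\chi)$ null. By Lemma 4, $q^\frown(x,\ell)$ is a vertex. Append $(w,0)$ for all $w\in\bigcup_\chi W_\chi$, obtaining $q'$. The positive set $[q']$ is then contained in a union of $k$ null sets, a contradiction. ∎

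Let $a$ and $b$ be reservoirs of heights $i<j$. The pair $(a,b)$ is *$(\ell,\chi)$-stable* if it admits $\ell$ and, for every $b'\le b$,
$$\text{for $a$-almost all }x:\qquad (x,b')\text{ admits }\ell\ \Longrightarrow\ \chi\in K_\ell(x,b').$$
Stability passes to refinements $a'\le a$ and $b'\le b$ provided that $N(a')\cap N(b')=N(a)\cap N(b)$.

An *$i$-sequence* is a sequence $\bar a=(a_j)_{j\ge i}$, where $a_j$ is a reservoir of height $j$. It is *free* if the sets $N(a_j)$ are pairwise disjoint. Sequences are ordered coordinatewise.

The next lemma is the main step. It stabilizes one reservoir against infinitely many others at once.

**Lemma 7.** Let $\bar a$ be a free $i$-sequence and let $\ell\in\Lambda$. There is $\bar b\le\bar a$ such that $(b_j)_{j>i}$ is free and, for every $j>i$, the pair $(b_i,b_j)$ is $(\ell,\chi_j)$-stable for some colour $\chi_j$.

*Proof.* Let $W=\bigcup_{j>i}\operatorname{dom}a_j$. Pad $a_i$ by $W$, and call the result $(p,F)$. By freeness and (2),
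$$N(x)\cap N(a_j)=\emptyset\qquad\text{for all }x\sqsupseteq p\text{ and }j>i.\tag{3}$$

*Step 1: a stationary set.* Fix a sufficiently large regular $\Theta$. Clubs and stationary sets are taken in $[H(\Theta)]^{<\kappa}$. Let $S$ be the set of small $M\prec H(\Theta)$ that contain $C,T_i,\bar a,p,F$ as elements, are closed under $\omega$-sequences, and have a vertex $x_M\in T_i$ such that
$$x_M\in A\ \text{ for all }A\in F\cap M,\qquad s\in M\ \text{ for all }s\sqsubset x_M.\tag{4}$$

We claim that $S$ is stationary. Let $\mathcal C$ be a club. We may assume that its members are elementary submodels containing the listed parameters. By recursion on the length of $s\in T_i$, choose $M_s\in\mathcal C$ containing $s$, all elements of $\bigcup_{t\sqsubset s}M_t$, and all $\omega$-sequences from that union. This is possible because $\mathfrak c^{\aleph_0}=\mathfrak c$.

By $\kappa$-completeness, $A_s=\bigcap(F\cap M_s)$ belongs to $F$. Since $F$ is good, there is an $x$ whose length has cofinality $\omega_1$ and which lies in $A_s$ for all $s\sqsubset x$. Then $M=\bigcup_{s\sqsubset x}M_s$ belongs to $\mathcal C$, is closed under $\omega$-sequences, and satisfies (4) with $x_M=x$. This proves the claim.

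Fix a choice of $x_M$ for each $M\in S$. By (4) and Lemma 5(c), $x_M$ extends $p$ and covers $\operatorname{dom}b$ for every reservoir $b\in M$.

*Step 2: minimizing inside one model.* Fix $M\in S$. We choose reservoirs $b_j\in M$ by recursion on $j>i$. Inside $M$, pad $a_j$ by
$$W\cup\bigcup_{i<j'<j}\operatorname{dom}b_{j'},$$
obtaining $a_j'$. By (3), $(x_M,a'_j)$ admits $\ell$. Among the reservoirs $b\in M$ such that $b\le a_j'$ and $(x_M,b)$ admits $\ell$, choose $b_j$ with $K_\ell(x_M,b_j)$ of least size. By Lemma 6 we can pick $\chi_j\in K_\ell(x_M,b_j)$. Minimality gives
$$b\in M,\quad b\le b_j,\quad (x_M,b)\text{ admits }\ell\quad\Longrightarrow\quad\chi_j\in K_\ell(x_M,b).\tag{5}$$

The sequence $(b_j)_{j>i}$ is free. Indeed, let $j<j'$ and $w\in N(b_j)\cap N(b_{j'})$. By (2), $w\in N(a_{j'})\subseteq W$. By (2) again, $w\in N(a_j)$. This contradicts the freeness of $\bar a$.

*Step 3: pressing down.* The sequence $(b_j,\chi_j)_{j>i}$ belongs to $M$, because $M$ is closed under $\omega$-sequences. By Jech's pressing-down lemma it is the same for all $M$ in some stationary $S'\subseteq S$. Define
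$$F'=\{A\subseteq T_i:\ \{M\in S':x_M\notin A\}\text{ is nonstationary}\}.$$
This is a proper $\kappa$-complete filter. It extends $F$, by the first part of (4) and because each $A\in F$ belongs to club many $M$.

It is also normal. Suppose that the club $\mathcal C_s$ witnesses $A_s\in F'$, for each $s\in T_i$. Club many $M$ lie in $\mathcal C_s$ for all $s\in M\cap T_i$. For such $M\in S'$, the second part of (4) gives $x_M\in A_s$ for all $s\sqsubset x_M$.

Thus $F'$ is good. By Lemma 5(b) there is a reservoir $b_i\le(p,F)$ whose filter extends $F'$.

Let $j>i$. Some $x_M$ with $M\in S'$ extends the stem of $b_i$, and $(x_M,b_j)$ admits $\ell$. Hence $(b_i,b_j)$ admits $\ell$. Any given $b\le b_j$ belongs to club many $M$, so (5) shows that $(b_i,b_j)$ is $(\ell,\chi_j)$-stable. ∎

## 5. A copy of $B$ made of reservoirs

**Proposition 8.** There are a map $\chi:\Lambda\to k$ and reservoirs $a_0,a_1,\dots$ of heights $n_0<n_1<\cdots$ such that:

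* for $m<l$ and $\ell=R^B(m,l)$, the pair $(a_m,a_l)$ is $(\ell,\chi(\ell))$-stable;
* no vertex lies in three of the sets $N(a_m)$.

*Proof.* Fix a nonprincipal ultrafilter $U$ on $\omega$.

*Step 1: choosing $\chi$.* For a free $i$-sequence $\bar a$ and $\ell\in\Lambda$, let $A_\ell(\bar a)$ be the set of colours $\chi$ for which there is $\bar b\le\bar a$ such that
$$(b_j)_{j>i}\text{ is free}\qquad\text{and}\qquad\{j>i:(b_i,b_j)\text{ is }(\ell,\chi)\text{-stable}\}\in U.\tag{6}$$
By Lemma 7 this set is nonempty. It can only shrink when $\bar a$ is replaced by a free refinement.

Start with a $0$-sequence $(e_j)$ of reservoirs with empty stems. For $i=0,1,\dots$ do the following. Pad all $e_j$ with $j\ge i$ by $\bigcup_{j<i}\operatorname{dom}e_j$. Then, for each $\ell\in\Lambda$ in turn, replace $(e_j)_{j\ge i}$ by a free refinement for which $A_\ell$ has least size.

Each coordinate changes only finitely often. By (2), the final sequence $(e_j)_{j\geq 0}$ is free. By minimality, for all $i$ and $\ell$ there is a colour $\chi(i,\ell)$ that belongs to $A_\ell(\bar a)$ for every free $\bar a\le(e_j)_{j\ge i}$. There are only finitely many maps $\Lambda\to k$, so there are $J_0\in U$ and $\chi:\Lambda\to k$ such that
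$$\chi(\ell)\in A_\ell(\bar a)\quad\text{whenever } i\in J_0,\ \ell\in\Lambda,\text{ and }\bar a\le(e_j)_{j\ge i}\text{ is free}.\tag{7}$$
From now on, *$\ell$-stable* means $(\ell,\chi(\ell))$-stable.

*Step 2: choosing the reservoirs.* Put $n_{-1}=-1$. Before stage $m$ we have:

* reservoirs $a_0,\dots,a_{m-1}$ whose pairs are stable as required;
* a set $J_m\subseteq J_0$ in $U$, all of whose elements exceed $n_{m-1}$;
* reservoirs $b^t_j\le e_j$, for $t\in\Lambda^m$ and $j>n_{m-1}$.

With $P_j=\bigcup_tN(b_j^t)$, they satisfy:

* **(S1)** The pair $(a_i,b_j^t)$ is $t(i)$-stable for all $i<m$, $t\in\Lambda^m$ and $j\in J_m$.
* **(S2)** The sets $P_j$ are pairwise disjoint, and no vertex lies in three of the sets $N(a_0),\dots,N(a_{m-1})$, $P_j$ $(j>n_{m-1})$.

For $m=0$ take $b_j^\emptyset=e_j$.

At stage $m$ let $n_m=\min J_m$ and $t_m=(R^B(i,m))_{i<m}$. Start with $a=b^{t_m}_{n_m}$. Treat the finitely many pairs $(t,\ell)\in\Lambda^m\times\Lambda$ one after another, as follows.

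Let $W$ be the union of the domains of all the countably many reservoirs chosen so far in Step 2. Pad every member of the sequence $(a,(b_j^t)_{j>n_m})$ by $W$. This sequence is free. Indeed, $N(a)$ was initially disjoint from every $P_j$ with $j>n_m$, and by (2) it has remained so. By (7), the padded sequence has a refinement satisfying (6) with the colour $\chi(\ell)$. Its first term becomes the new $a$, and its other terms are the reservoirs $b_j^{t^\frown\ell}$.

After all pairs have been treated, put $a_m=a$. Let $J_{m+1}$ be the intersection of $J_m$ with the finitely many members of $U$ supplied by (6).

By (2), the neighbours added in one treatment lie outside every previously chosen domain. So no pair that was already stable acquires a common neighbour, and all such pairs remain stable. This gives (S1) for $m+1$. By the choice of $t_m$, it also gives the required stability of $(a_i,a_m)$ for $i<m$.

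For (S2), first consider a vertex that was in one of the domains before stage $m$. It lies in $N(a_m)$ only if it lay in $P_{n_m}$, and it lies in the new $P_j$ only if it lay in the old one. Next consider a vertex that first appears in some treatment during stage $m$. By (6), that treatment puts it into at most one $P_j$, and possibly into $N(a_m)$. By (2), later treatments put it nowhere else. So (S2) is preserved, and the recursion proves the proposition. ∎

## 6. Choosing the vertices

We now prove part 2 of Theorem 2. Take $\chi$ and $(a_m)$ from Proposition 8, and extend $\chi$ arbitrarily to $L$. Pad every $a_m$ by $\bigcup_l\operatorname{dom}a_l$. This preserves the conclusions of the proposition. For $m<l$ write
$$\ell_{ml}=R^B(m,l),\qquad Z_{ml}=N(a_m)\cap N(a_l).$$

We choose vertices $x_m$ extending the stems of the $a_m$. Before step $m$ we have $x_0,\dots,x_{m-1}$, with the required labels and colours among them. We also have reservoirs $b_l\le a_l$, for $l\ge m$, such that:

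* **(I1)** For $i<m\le l$ and $b_l$-almost all $y$, we have $R(x_i,y)=\ell_{il}$ and $\gamma(x_i,y)=\chi(\ell_{il})$.
* **(I2)** For $m\le l<l'$, we have $N(b_l)\cap N(b_{l'})\subseteq Z_{ll'}\cup\{x_0,\dots,x_{m-1}\}$.

Initially $b_l=a_l$. At step $m$, first pad $b_m$ by $\bigcup_{l>m}\operatorname{dom}b_l$. Let $p$ be its new stem.

**Claim.** If $x\sqsupseteq p$ and $l>m$, then $(x,b_l)$ admits $\ell_{ml}$.

*Proof.* Assume $\ell_{ml}\neq0$. Let $q$ be the stem of $b_l$, and let $Q\subseteq N(x)\cap N(q)$ be a finite clique. By (2) and (I2),
$$Q\subseteq N(p)\cap N(q)\subseteq Z_{ml}\cup\{x_0,\dots,x_{m-1}\}.$$
Let $w\in Z_{ml}$ and $i<m$. Then $w\in\operatorname{dom}a_i$ by the initial padding, and $w\notin N(a_i)$ because no vertex lies in three of these sets. So $x_i(w)=0$, and (1) gives $w\neq x_i$ and $R(w,x_i)=0$.

Hence $Q\subseteq Z_{ml}$ or $Q\subseteq\{x_0,\dots,x_{m-1}\}$. In the first case, the clique $Q\cup\{x,q\}$ with label $\ell_{ml}$ on $(x,q)$ is legal because $(a_m,a_l)$ admits $\ell_{ml}$.

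In the second case, (I1) gives $p(x_i)=\ell_{im}$ and $q(x_i)=\ell_{il}$ for $x_i\in Q$. So the map $x_i\mapsto i$, $x\mapsto m$, $q\mapsto l$ embeds this clique into $B$. It witnesses legality because $r\le n_r$ for all $r$. ∎

*Choosing $x_m$.* For $s\in T_{n_m}$ and $l>m$, let $b_l^s$ be $b_l$ padded by $\operatorname{dom}s$. Padding adds no neighbours, so the Claim also holds for $b_l^s$. Since $(a_m,a_l)$ is stable, $b_l^s\le a_l$ and $b_m\le a_m$, we have for $b_m$-almost all $x$
$$\chi(\ell_{ml})\in K_{\ell_{ml}}(x,b_l^s).\tag{8}$$
By completeness and normality, we can choose $x\sqsupset p$ that satisfies (8) for all $l>m$ and all $s\sqsubset x$, and that has the labels and colours to $x_0,\dots,x_{m-1}$ prescribed by (I1). Put $x_m=x$.

*Refining the remaining reservoirs.* Put $s_{m+1}=p$. For $l=m+1,m+2,\dots$ in turn, choose a witness $s_{l+1}$ for (8) with $s=s_l$, such that $s_l\sqsubseteq s_{l+1}\sqsubset x$. Let
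$$W_l=\Big(\operatorname{dom}x\ \cup\bigcup_{m<r<l}N(b'_r)\Big)\setminus\big(\operatorname{dom}s_{l+1}\cup\{x\}\big).$$
This set is small, so $Y(x,\ell_{ml},\chi(\ell_{ml}),W_l)$ is positive for $b_l^{s_l}$. By Lemma 5(b), choose $b'_l\le b_l^{s_l}$ whose filter contains it. Some element of this set extends the stem of $b_l'$, so
$$N(b'_l)\cap W_l=\emptyset.$$

The reservoirs $b'_l$ satisfy (I1) for $m+1$. To check (I2), let $m<l<l'$, and let $w\ne x$ belong to $N(b'_l)\cap N(b'_{l'})$.

1. Since $w\in N(b'_l)$ and $w\notin W_{l'}$, we have $w\in\operatorname{dom}s_{l'+1}\subseteq\operatorname{dom}x$.
2. Since also $w\notin W_l$, we have $w\in\operatorname{dom}s_{l+1}\subseteq\operatorname{dom}s_{l'}$.
3. By (2) applied to $b_{l'}^{s_{l'}}$, we get $w\in N(b_{l'})$. Hence $w\in\operatorname{dom}p\subseteq\operatorname{dom}s_l$.
4. By (2) applied to $b_l^{s_l}$, we get $w\in N(b_l)$.

So $x_m$ is the only possible new common neighbour, and (I2) holds for $m+1$.

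The recursion produces vertices of distinct heights with $R(x_m,x_l)=\ell_{ml}$ and $\gamma(x_m,x_l)=\chi(\ell_{ml})$ for all $m<l$. This proves Theorem 2, and hence Theorem 1. ∎

## 7. Proof of Theorem 3

Let $L=\{0,1,2\}$, with the trivial involution. Consider the finite $L$-graphs that contain no triangle with all labels $1$ and no triangle with all labels $2$. Let $B$ be their Fraïssé limit.

This is the example $\mathbf H$ of [1]. The age of a type can shrink in two different orders, according to which label appears first. Sauer [17] used such orders to colour vertices. We use them to colour pairs.

Suppose that $|C|\le\aleph_1$ and that every clique of $C$ embeds into $B$. Then $C$ contains neither forbidden triangle. Identify the vertex set of $C$ with a subset of $\omega_1$. For each $x\in C$, fix a well-ordering $<_x$ of type at most $\omega$ of $\{v\in C:v<x\}$.

For $x<y$, find the $<_x$-first $v<x$ with $R(v,y)\ne0$, and put $\gamma(x,y)=R(v,y)$. If there is no such $v$, put $\gamma(x,y)=1$.

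Let $B'\subseteq C$ be a copy of $B$, and let $w<x$ be its two least elements. The set $E=\{v:v\le_xw\}$ is finite. Take a finite triangle-free graph $\Gamma$ with chromatic number greater than $|E|$. By the extension property of $B$, the set $B'\setminus\{w,x\}$ contains a copy of $\Gamma$, with edges labelled $2$ and non-edges labelled $0$, all of whose vertices $y$ satisfy
$$R(w,y)=1,\qquad R(x,y)=0.$$

For $v\in E$, the set $\{y:R(v,y)=2\}$ contains no pair labelled $2$. These $|E|$ sets therefore do not cover the copy of $\Gamma$. Choose $y$ in that copy outside all of them. Then $y>x$, the first neighbour of $y$ in the order $<_x$ lies in $E$, and its label to $y$ is $1$. So $R(x,y)=0$ and $\gamma(x,y)=1$.

Exchanging the labels $1$ and $2$ in this argument gives $y'\in B'$ with $R(x,y')=0$ and $\gamma(x,y')=2$. Thus in every copy of $B$ the pairs labelled $0$ receive both colours, and part 2 of Theorem 2 fails for $C$. ∎

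## 8. What is not proved

The minimizations in Lemma 7 and Proposition 8 need finitely many colours. The argument therefore does not address the problems with infinitely many colours, such as the existence in ZFC of a $K_4$-free graph that is not a countable union of triangle-free graphs [15, Question 4.16]. I also do not know whether Theorem 2 extends in ZFC to colourings of triples, or whether a host of size $\mathfrak c$ suffices in Theorem 1.
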